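\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\title{Winding homology and strongly invertible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\AKh}{\mathit{AKh}}
\newcommand{\rKh}{\overline{\mathit{Kh}}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A knotoid $K$ in $S^2$ determines three knots: two closures $K_\pm$ and a double branched cover $\wt K$. Every strongly invertible knot is such a cover. We prove that, over $\Z/2$, the dimension of Kutluay's winding homology of $K$ is at most that of the reduced Khovanov homology of $\wt K$. We also construct spectral sequences from the winding homology to the reduced Khovanov homology of $K_+$ and of $K_-$. It follows that the Khovanov homology of a strongly invertible knot is at least as large as that of either of its quotient knots.
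\end{abstract}

\maketitle

%------------------------------------------------------------------------

\section{Introduction}

\subsection{Summary}
Knotoids are knot diagrams with two free ends. They were introduced by Turaev~\cite{Turaev}, who also defined a two-variable polynomial $T_K(q,u)$ of knotoids in $S^2$. Kutluay~\cite{Kutluay} categorified this polynomial by a triply graded homology $H(K)$, the winding homology, and showed by examples that it is stronger than $T_K$.

A knotoid $K$ gives rise to three classical knots. Joining its ends over or under the diagram gives the closures $K_+$ and $K_-$. Lifting the diagram to the double cover of $S^2$ branched at the ends gives a strongly invertible knot $\wt K$, studied by Barbensi, Buck, Harrington and Lackenby~\cite{BBHL}. Every strongly invertible knot arises this way, and $K_\pm$ are then its two quotient knots.

In this paper we relate $H(K)$ to the reduced Khovanov homology $\rKh$ of all three knots. With coefficients in $\Z/2$, we prove that
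\begin{equation}\label{equ:main}
\dim \rKh(\wt K)\ \ge\ \dim H(K)\ \ge\ \max\{\dim \rKh(K_+),\ \dim \rKh(K_-)\};
\end{equation}
see Figure~\ref{fig:summary}. The second inequality comes from spectral sequences that categorify Turaev's formulas for the Jones polynomials of $K_\pm$. The two ends of~\eqref{equ:main} give a Smith inequality between a strongly invertible knot and its quotients, a statement in which knotoids do not appear.

\begin{figure}[hbt!]
\centering
\begin{tikzcd}[row sep=.25cm, column sep=1.8cm]
 & & \rKh(K_+)\\
\rKh(\wt K) \arrow[r, dashed] & H(K) \arrow[ru] \arrow[rd] & \\
 & & \rKh(K_-)
\end{tikzcd}
\caption{The dimension does not increase along any arrow. The solid arrows are spectral sequences.}
\label{fig:summary}
\end{figure}

For symmetric links that miss the axis of symmetry, the Smith inequality for Khovanov homology is due to Stoffregen and Zhang~\cite{SZ} and to Borodzik, Politarczyk and Silvero~\cite{BPS}. We use their theorem. For knots that meet the axis, the closest result is that of Lipshitz and Sarkar~\cite{LS}. They construct a spectral sequence from the Khovanov homology of a strongly invertible knot to the homology of the cone of an ``axis-moving'' map between two annular Khovanov complexes. The complex $Q$ of Section~\ref{sec.growth} is a cone of this kind. A lower bound by such a cone is therefore theirs, although we reach it by a different route and do not use their theorem. What we add is the identification of the homology of $Q$ with two copies of the winding homology, and the passage from there to the ordinary Khovanov homology of the quotients. We have not found either inequality in~\eqref{equ:main} in the literature.

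The first inequality is proved by comparing growth rates. We close $K$ by an arc that spirals $m$ times around one end. The annular Khovanov homology of the resulting knot grows at the exact rate $2\dim H(K)$ as $m\to\infty$. Its double cover is periodic, and has Khovanov homology growing at a rate of at most $2\dim\rKh(\wt K)$.

We do not settle what seems to be the main open question about winding homology, namely whether its $u$-breadth always equals twice the height of the knotoid. This is the knotoid form of Grigsby's categorified wrapping number conjecture. That conjecture is open, and its polynomial version was recently disproved by Ren~\cite{Ren}.

\subsection{Organization}
Section~\ref{sec.knotoids} recalls the definitions and the results we cite, and proves two lemmas about the cube of states. The main results are stated in Section~\ref{sec.results}. The spectral sequences are constructed in Section~\ref{sec.closures}. Section~\ref{sec.growth} computes the growth rate of the spiral closures, and Section~\ref{sec.cover} applies it to the double cover. Section~\ref{sec.examples} contains examples.

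%------------------------------------------------------------------------

\section{Knotoids and their homology}\label{sec.knotoids}

All complexes and homology groups have coefficients in $\F=\Z/2$ unless we say otherwise.

\subsection{Closures and the double cover}
A \emph{multi-knotoid diagram} $K$ in $S^2$ is a generic immersion of one oriented interval and some oriented circles, with over/under information at the crossings. The interval is the \emph{segment}, and it runs from the \emph{leg} to the \emph{head}. If there are no circles, $K$ is a \emph{knotoid diagram}.

A \emph{shortcut} is an embedded arc $\alpha$ from the leg to the head that is transverse to $K$ and misses the crossings. We write $\alpha^r$ for its reverse. For an oriented curve $\gamma$, the number $\gamma\cdot\alpha$ counts the crossings of $\gamma$ with the interior of $\alpha$ from right to left, minus those from left to right. The diagram $K\cup\alpha^r$ represents the link $K_+$ if $\alpha$ passes over $K$, and the link $K_-$ if $\alpha$ passes under $K$.

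The preimage of $K$ in the double cover of $S^2$ branched at the leg and the head is the diagram of a link $\wt K$. The deck transformation extends to a rotation of $S^3$ whose axis meets $\wt K$ in two points. For a knotoid, this rotation is a strong inversion of the knot $\wt K$.

Conversely, let $\kappa$ be a knot with a strong inversion $\tau$. The images of $\kappa$ and of the axis in $S^3/\tau\cong S^3$ form a theta-curve with an unknotted cycle. The \emph{quotient knots} of $(\kappa,\tau)$ are the two other cycles, each made of the image of $\kappa$ and one half of the axis. This theta-curve comes from a knotoid $K$ with $\wt K=\kappa$, and the quotient knots are $K_+$ and $K_-$; see~\cite{Turaev,BBHL}.

\subsection{Winding homology}
A \emph{state} $s$ of $K$ is a choice of a $0$- or $1$-smoothing at each crossing. We write $\|s\|$ for the number of $1$-smoothings, $|s|$ for the number of components, and $k_s$ for the segment of the smoothed diagram. The integer
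\[
\mu(s)=k_s\cdot\alpha-K\cdot\alpha
\]
is even and does not depend on $\alpha$. The closed components of $s$ miss $k_s$, so none of them separates the leg from the head.

Let $\Lambda_s$ be the commutative $\F$-algebra with one generator $X_c$ for each component $c$ of $s$, and with relations $X_c^2=0$ and $X_{k_s}=0$. Its dimension is $2^{|s|-1}$. The \emph{winding complex} is $C(K)=\bigoplus_s\Lambda_s$. Its differential is the sum of \emph{edge maps} $\Lambda_s\to\Lambda_{s'}$, one for each change of a single smoothing from $0$ to $1$:
\begin{itemize}
\item[i.] if components $a$ and $b$ merge into $c$, the edge map is the ring map with $X_a,X_b\mapsto X_c$;
\item[ii.] if $c$ splits into $a$ and $b$, the edge map replaces $X_c$ by $X_a$ and multiplies by $X_a+X_b$;
\item[iii.] if $|s'|=|s|$, the edge map is zero.
\end{itemize}
Let $n_\pm$ be the numbers of positive and negative crossings of $K$. A monomial of degree $d$ in $\Lambda_s$ has gradings
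\[
i=\|s\|-n_-,\qquad j=|s|-1-2d+\|s\|+n_+-2n_-,\qquad k=\mu(s).
\]
The homology $H(K)=\bigoplus H^k_{i,j}(K)$ is the \emph{winding homology}, and
\[
T_K(q,u)=\sum_{i,j,k}(-1)^iq^ju^k\dim H^k_{i,j}(K).
\]

The complex in~\cite{Kutluay} is defined over $\Q$ by integer matrices, and $C(K)$ is its reduction modulo $2$. Our arguments apply to one diagram at a time and do not use the invariance of $H(K)$.

\subsection{Khovanov homology}
Let $\CKh(D)$ be the Khovanov complex of a link diagram $D$, built from $\A=\F[X]/(X^2)$; see~\cite{Khovanov,BarNatan}. We call the number of $1$-smoothings the \emph{cube degree}. The homological degree is the cube degree minus the number of negative crossings.

A point $p$ of $D$ gives a chain map $X_p$ with $X_p^2=0$, the \emph{dot} at $p$. The image of $X_p$ is the reduced complex. Its homology $\rKh$ is graded so that the unknot has bidegree $(0,0)$. We use four standard facts.
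\begin{itemize}
\item[(K1)] On homology, $X_p$ depends only on the component containing $p$. The resulting module structure is a link invariant~\cite{HN}.
\item[(K2)] $\dim\Kh(L)=2\dim\rKh(L)$; see~\cite{Shumakovitch}.
\item[(K3)] If $L$ has $c$ components, then $\dim\Kh(L)\ge2^c$. Indeed, the graded Euler characteristic equals $2^c$ at $q=1$.
\item[(K4)] If $L'$ and $L''$ are the two smoothings of a crossing of $L$, then $\dim\Kh(L)\le\dim\Kh(L')+\dim\Kh(L'')$.
\end{itemize}

Now let $D$ be a diagram in $\C\setminus\{0\}$. Its \emph{annular Khovanov complex}~\cite{APS,Roberts} assigns $\A$ to each contractible circle. To each essential circle it assigns a space $V$ with basis $v_+,v_-$, of annular degrees $+1$ and $-1$. Saddles among contractible circles act as usual. For $v,v'\in V$, the other saddles act by
\begin{equation}\label{equ:annular}
\begin{aligned}
&v\otimes1\mapsto v,\quad v\otimes X\mapsto0, &\qquad& v\mapsto v\otimes X,\\
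&v\otimes v'\mapsto\omega(v,v')X, && 1\mapsto v_+\otimes v_-+v_-\otimes v_+,\quad X\mapsto0,
\end{aligned}
\end{equation}
where $\omega$ is the alternating form with $\omega(v_+,v_-)=1$. The homology is $\AKh(D)$.

Under the identification $v_+=1$, $v_-=X$, the annular degree filters $\CKh(D)$, and the annular complex is the associated graded complex. The dots descend to it and act as zero on essential circles. Fact (K1) holds for $\AKh$ too, because the homotopies and Reidemeister equivalences in its proof are given by cobordisms supported over a disk.

\begin{thm}[\cite{SZ,BPS}]\label{thm:periodic}
Let $D$ be a link diagram in $\C\setminus\{0\}$, and let $\wt D$ be its preimage under $z\mapsto z^2$. Then $\dim\Kh(\wt D)\ge\dim\AKh(D)$.
\end{thm}

\subsection{Edges of the cube}
For an edge $s\to s'$, let $K_{s,s'}$ be the diagram in which the changing crossing is kept and all the other crossings are smoothed according to $s$.

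\begin{lem}\label{lem:edges}
Every edge $s\to s'$ is of one of the following two types.
\begin{itemize}
\item[(a)] $|s'|=|s|\pm1$ and $\mu(s')=\mu(s)$. In this case $K_{s,s'}$ is isotopic to the state with more components, with one circle deleted. The isotopy misses the vertical lines through the endpoints, and also any arc lying below the diagram.
\item[(b)] $|s'|=|s|$ and $\mu(s')=\mu(s)\pm2$. In this case $K_{s,s'}$ has $|s|+1$ components.
\end{itemize}
\end{lem}

\begin{proof}
Remove a neighborhood of the crossing of $K_{s,s'}$. Of the four loose ends, at least two are joined to each other by the rest of the diagram.

Suppose first that two adjacent ends are joined. Then the number of components changes. The value of $\mu$ does not, since closed components of a state have intersection number zero with $\alpha$. In the state with more components, one of the two components at the crossing is a circle that bounds a disk missing the endpoints and the site of the crossing. (If both are circles and they are nested, take the inner one.) Push the interior of this disk above the diagram, and shrink the corresponding loop of $K_{s,s'}$ along it. This gives (a).

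Otherwise two opposite ends are joined, and they form a closed component $z$ of $K_{s,s'}$. Two closed curves in $S^2$ cannot cross exactly once, so $z$ crosses the segment. Hence $z$ separates the leg from the head, and $z\cdot\alpha=\pm1$. The segments $k_s$ and $k_{s'}$ run along $z$ in opposite directions. This gives (b).
\end{proof}

Choose a point in each component of the complement of the crossings in $K$, away from $\alpha$. Let $R$ be the polynomial ring over $\F$ with one variable for each of these points. It maps onto $\Lambda_s$ by sending each point to the variable of the component through it.

\begin{lem}\label{lem:rigid}
Let $s\to s'$ be an edge of type \textnormal{(a)}. A homogeneous $R$-linear map $f\colon\Lambda_s\to\Lambda_{s'}$ of rank $\min(\dim\Lambda_s,\dim\Lambda_{s'})$ is equal to the edge map.
\end{lem}

\begin{proof}
The map is determined by $f(1)$. For a merge, $f$ is onto. So $f(1)$ is a homogeneous unit, and $f(1)=1$.

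For a split into $a$ and $b$, the map $f$ is injective. Points on $a$ and on $b$ act equally on $\Lambda_s$, so the image of $f$ is annihilated by $X_a+X_b$. The annihilator of $X_a+X_b$ in $\Lambda_{s'}$ is the ideal it generates, which has dimension $\dim\Lambda_s$. Thus $f(1)$ is a homogeneous generator of this ideal, and $f(1)=X_a+X_b$.
\end{proof}

%------------------------------------------------------------------------

\section{Rank inequalities}\label{sec.results}

We now state the main results. The first is proved in Section~\ref{sec.closures}, and the second in Section~\ref{sec.cover}.

\begin{thm}\label{thm:closures}
For every multi-knotoid $K$ in $S^2$ and each sign, there is a spectral sequence with $E_2=H(K)$ that converges to $\rKh(K_\pm)$. The group $H^k_{i,j}(K)$ contributes to the bidegree $(i\pm k/2,\ j\pm3k/2)$. The differential $d_r$ changes $(i,j,k)$ by $(r,\ 3r-3,\ \mp(2r-2))$.
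\end{thm}

On Euler characteristics, this is Turaev's formula: the substitution $u^2=-q^{\pm3}$ turns $T_K$ into the Jones polynomial of $K_\pm$.

\begin{thm}\label{thm:cover}
For every multi-knotoid $K$ in $S^2$,
\[
\dim\rKh(\wt K)\ge\dim H(K).
\]
\end{thm}

\begin{cor}\label{cor:smith}
Let $\kappa$ be a strongly invertible knot, and let $\bar\kappa$ be either of its quotient knots. Then
\[
\dim\rKh(\kappa)\ge\dim\rKh(\bar\kappa)\qquad\text{and}\qquad\dim\Kh(\kappa)\ge\dim\Kh(\bar\kappa).
\]
\end{cor}

\begin{proof}
Write $\kappa=\wt K$ and $\bar\kappa=K_\pm$. Apply Theorems~\ref{thm:closures} and~\ref{thm:cover}, and then (K2).
\end{proof}

\begin{cor}
The dimension of $\rKh(\wt K)$ is at least the dimension of the rational winding homology of $K$. In particular, it is at least the sum of the absolute values of the coefficients of $T_K$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:cover} with the universal coefficient theorem.
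\end{proof}

%------------------------------------------------------------------------

\section{Convergence to the closures}\label{sec.closures}

We prove Theorem~\ref{thm:closures} for $K_-$. For $K_+$ the argument is the same, with ``above'' and ``below'' exchanged and the signs of the crossings on $\alpha$ reversed.

Let $D=K\cup\alpha^r$, with $\alpha$ passing under $K$, and reduce $\CKh(D)$ at a point of $\alpha$. Each resolution of $D$ restricts to a state $s$ of $K$. We filter the reduced complex by $\|s\|$. The resulting spectral sequence converges to $\rKh(K_-)$ and has
\[
E_1=\bigoplus_s\rKh(s\cup\alpha^r).
\]

\subsection{The first page}
The state $s$ has no crossings and $\alpha$ lies below it. So $s\cup\alpha^r$ is a diagram of the unlink with $|s|$ components. By (K1), its reduced homology is isomorphic to $\Lambda_s$ as a graded $R$-module. It lies in homological degree zero.

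We next find its position in the complex of $D$. With our conventions, the signs of the crossings on $\alpha$ add up to $K\cdot\alpha$ in $D$. In $s\cup\alpha^r$ they add up to $k_s\cdot\alpha$, however the circles of $s$ are oriented. Compared with $D$, the diagram $s\cup\alpha^r$ thus has $\mu(s)/2$ more positive crossings on $\alpha$ and $\mu(s)/2$ fewer negative ones. Comparing the normalizations, we find that an element of $\Lambda_s$ with gradings $(i,j,k)$ has bidegree
\begin{equation}\label{equ:shift}
(i-k/2,\ j-3k/2)
\end{equation}
in the complex of $D$. The differential $d_r$ raises $i$ by $r$, and raises the bidegree~\eqref{equ:shift} by $(1,0)$. Therefore it raises $k$ by $2r-2$ and $j$ by $3r-3$.

\subsection{The first differential}
It remains to show that $d_1$ is the differential of $C(K)$. Since $d_1$ preserves $k$, it has no component along an edge of type (b).

Let $s\to s'$ be an edge of type (a), and let $e=\min(\dim\Lambda_s,\dim\Lambda_{s'})$. The component $f\colon\Lambda_s\to\Lambda_{s'}$ of $d_1$ is homogeneous and $R$-linear. It is induced by a chain map whose cone is the reduced complex of $K_{s,s'}\cup\alpha^r$. By Lemma~\ref{lem:edges}, this is a diagram of an unlink whose reduced homology has dimension $e$. Hence
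\[
e=\dim\Lambda_s+\dim\Lambda_{s'}-2\operatorname{rank}f=3e-2\operatorname{rank}f.
\]
So $f$ has rank $e$, and it is the edge map by Lemma~\ref{lem:rigid}. Thus $E_2=H(K)$, which proves Theorem~\ref{thm:closures}. \qed

%------------------------------------------------------------------------

\section{Growth of spiral closures}\label{sec.growth}

\subsection{Spiral closures}
Draw $K$ in the annulus $1\le|z|\le2$, with the leg at $1$ and the head at $2$. Arrange that $K$ leaves the leg and enters the head in the clockwise direction, and that $\alpha=[1,2]$ is a shortcut.

For $m\ge0$, we define a link diagram $L_m=L_m(K)$ in $\C\setminus\{0\}$. Start at $2^{-m}$ and follow a spiral outwards, making $m$ clockwise turns, to the leg. Follow $K$ to the head. Then return to $2^{-m}$ along the real axis, passing under everything. We call the last part the \emph{return arc}.

The spiral creates $m$ negative crossings $c_1,\dots,c_m$ on the return arc, numbered from the outside in. Thus $L_{m+1}$ is a negative Markov stabilization of $L_m$ about the origin. As a link in $S^3$, each $L_m$ is $K_-$.

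Let $A_m=A_m(K)$ be the annular complex of $L_m$, and let $M_m=M_m(K)$ be its homology. The goal of this section is the following formula.

\begin{thm}\label{thm:growth}
For every multi-knotoid diagram $K$ and all sufficiently large $m$,
\[
\dim M_{m+1}(K)-\dim M_m(K)=2\dim H(K).
\]
\end{thm}

The idea is to treat $M_m$ as the sections of an $SL_2$-equivariant vector bundle on the projective line, twisted $m$ times. The $\mathfrak{sl}_2$-symmetry of annular homology is due to Grigsby, Licata and Wehrli~\cite{GLW}, and the analogy between closed braids and sheaves is developed in~\cite{GNR}. We prove directly what we need.

\subsection{An exact sequence}
The $1$-smoothing of $c_{m+1}$ turns $L_{m+1}$ into the union of $L_m$ and an innermost essential circle. So $A_m\otimes V$ is a subcomplex of $A_{m+1}$, and we obtain chain maps
\[
x,y\colon A_m\to A_{m+1},\qquad x(a)=a\otimes v_+,\qquad y(a)=a\otimes v_-.
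\]
They preserve the homological degree and commute with the dots on $K$. They change the annular degree by $+1$ and $-1$, respectively.

\begin{lem}\label{lem:koszul}
For $m\ge1$ there is an exact triangle
\[
M_{m-1}\xrightarrow{\ a\,\mapsto\,(ya,\,xa)\ }M_m\oplus M_m\xrightarrow{\ (a,b)\,\mapsto\,xa+yb\ }M_{m+1}\longrightarrow M_{m-1}.
\]
In particular, $xy=yx$ on homology.
\end{lem}

\begin{proof}
The quotient $A'=A_{m+1}/(A_m\otimes V)$ is the complex of the $0$-smoothing of $c_{m+1}$. This smoothing joins the two innermost turns of the spiral into a loop that does not enclose the origin. The result is $L_{m-1}$ with a negative kink at $c_m$.

The $1$-smoothing of this kink splits off a contractible circle. Labeling that circle by $1$ defines a subcomplex $A_{m-1}\otimes1\subset A'$. The quotient by it is the cone of an isomorphism, so the inclusion is a quasi-isomorphism.

The connecting map from the homology of $A'$ to $M_m\otimes V$ is induced by the saddle at $c_{m+1}$. On $A_{m-1}\otimes1$, this saddle splits the contractible circle into two essential ones. By~\eqref{equ:annular}, it sends $a\otimes1$ to
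\[
a\otimes v_-\otimes v_++a\otimes v_+\otimes v_-=y(a)\otimes v_++x(a)\otimes v_-.
\]
The long exact sequence of $A_m\otimes V\subset A_{m+1}$ is therefore the stated triangle.
\end{proof}

Let $U_w$ be the annular closure of the braid $\sigma_1^{-1}\cdots\sigma_{w-1}^{-1}$. Let $S^d$ be the space of homogeneous polynomials of degree $d$ in $x$ and $y$, with $S^{-1}=0$. Over $\C$, the next computation goes back to~\cite{GLW}.

\begin{lem}\label{lem:unknot}
For $w\ge1$ we have $\AKh(U_w)\cong S^w\oplus S^{w-2}$. The two summands lie in homological degrees $0$ and $-1$, and the monomial $x^ay^b$ has annular degree $a-b$. The dot acts as zero.
\end{lem}

\begin{proof}
If $K$ is a crossingless arc making one turn, then $L_m=U_{m+1}$. We have $M_0=V=S^1$. The complex of $U_2$ is the last map of~\eqref{equ:annular}, from $\A$ to $V\otimes V$. So $M_1=S^2\oplus S^0$, and $x,y\colon M_0\to M_1$ are the multiplication maps.

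Suppose that $M_{m-1}$ and $M_m$ are as claimed, with $x$ and $y$ acting by multiplication. Then the first map in Lemma~\ref{lem:koszul} is injective, and $M_{m+1}$ is its cokernel. The exact sequences
\[
0\to S^{d-1}\to S^d\oplus S^d\to S^{d+1}\to0\qquad(d\ge0)
\]
complete the induction.

Each pair of a homological and an annular degree carries at most one dimension. The dot is nilpotent and preserves both degrees, so it vanishes.
\end{proof}

For a state $s$ of $K$, put
\[
w_m(s)=1+m-k_s\cdot\alpha.
\]
This is the number of clockwise turns made by the component of $L_m(s)$ that contains $k_s$. If $w=w_m(s)$ is positive, then $L_m(s)$ is isotopic in the solid torus to the split union of $U_w$ and $|s|-1$ trivial circles. By (K1) and Lemma~\ref{lem:unknot}, we obtain an isomorphism of graded $R$-modules
\begin{equation}\label{equ:state}
M_m(s)\cong\Lambda_s\otimes(S^w\oplus S^{w-2}).
\end{equation}

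\begin{lem}\label{lem:injective}
For every multi-knotoid diagram $K$, the map $y\colon M_m(K)\to M_{m+1}(K)$ is injective for all sufficiently large $m$.
\end{lem}

\begin{proof}
Let $a_m=\dim M_m$, and let $b_m$ be the dimension of $\ker x\cap\ker y$ in $M_m$. By Lemma~\ref{lem:koszul},
\[
a_{m+1}-a_m=(a_m-a_{m-1})+2b_{m-1}.
\]
Filtering $A_m$ by $\|s\|$ shows that $a_m\le\sum_s\dim M_m(s)$, which is $O(m)$ by~\eqref{equ:state}. Hence there is an $m_0$ such that $b_m=0$ for all $m\ge m_0$.

Fix $m\ge m_0$, and extend scalars to an infinite field $E$ of characteristic $2$. Let $g\in SL_2(E)$ act on the space $V\otimes E$ of every essential circle. It preserves $\omega$ and the tensor $v_+\otimes v_-+v_-\otimes v_+$. By~\eqref{equ:annular}, it therefore acts on each annular complex by a chain automorphism. This action conjugates the map $a\mapsto a\otimes v$ to the map $a\mapsto a\otimes gv$. Since $SL_2(E)$ is transitive on nonzero vectors, the subspaces
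\[
N_t=\ker(y+tx)\subset M_m\otimes E,\qquad t\in E,
\]
all have the same dimension.

We claim that they are linearly independent. Suppose that $n_1+\dots+n_r=0$, with $n_i\in N_{t_i}$ and the $t_i$ distinct. Apply the product of the operators $y+t_ix$ for $i\ge2$. As $x$ and $y$ commute, this kills $n_2,\dots,n_r$ and gives
\[
\prod_{i\ge2}(t_i-t_1)\cdot x^{r-1}n_1=0.
\]
Now $x$ maps the kernel of $y+t_1x$ in one degree to its kernel in the next. It does so injectively in all degrees at least $m_0$, because an element killed by $x$ and by $y+t_1x$ lies in $\ker x\cap\ker y$. Hence $n_1=0$, and likewise every $n_i$ vanishes.

A finite-dimensional space cannot contain infinitely many independent nonzero subspaces. So all the $N_t$ are zero. In particular, $N_0=\ker y$ is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}
Take $m$ so large that $w_m(s)\ge2$ for all states $s$ of $K$, and that Lemma~\ref{lem:injective} applies to $K$, to its states, and to all the diagrams $K_{s,s'}$. For any of these diagrams $K'$, put
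\[
Q(K')=A_{m+1}(K')/yA_m(K').
\]
Since $y$ is injective on chains and on homology,
\begin{equation}\label{equ:coker}
H_*(Q(K'))=M_{m+1}(K')/yM_m(K').
\end{equation}
We must show that $H_*(Q(K))$ consists of two copies of $H(K)$.

\textit{Step 1. If $K'$ has $c$ components, then $\dim H_*(Q(K'))\ge2^c$.}
The complex $Q(K')$ is the associated graded complex of
\[
\CKh(L_{m+1})/(\CKh(L_m)\otimes X),
\]
so its homology is at least as large as the homology of this quotient.

In $S^3$, the crossing $c_{m+1}$ is a negative kink. Hence $a\mapsto a\otimes1$ is a quasi-isomorphism from $\CKh(L_m)$ to $\CKh(L_{m+1})$. The map $a\mapsto a\otimes X$ is its composite with a dot. A dot has square zero, so its rank on $\Kh(K'_-)$ is at most half the dimension. The homology of the quotient therefore has dimension at least $\dim\Kh(K'_-)$. This is at least $2^c$ by (K3).

\textit{Step 2. The first page.}
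Filter $Q(K)$ by $\|s\|$. The resulting spectral sequence preserves the annular degree and has $E_1=\bigoplus_sH_*(Q(s))$.

Fix $s$ and write $w=w_{m+1}(s)$. By~\eqref{equ:state}, in each pair of a homological and an annular degree, each of $M_m(s)$ and $M_{m+1}(s)$ is either zero or a copy of $\Lambda_s$. So the injective map $y$ is bijective wherever its source is nonzero. By~\eqref{equ:coker}, the group $H_*(Q(s))$ consists of the two copies of $\Lambda_s$ that $y$ misses. We denote them by $\Lambda_s^0$ and $\Lambda_s^1$. The copy $\Lambda_s^\epsilon$ has homological degree $-\epsilon$ and annular degree $\ell=w-2\epsilon$.

\textit{Step 3. The differentials $d_r$ vanish for $r\ge2$.}
Let $N$ be the number of crossings on the return arc of $L_{m+1}$. In $L_{m+1}(s)$ their signs add up to $1-w$, so $(N+w-1)/2$ of them are negative. In the complex $Q(K)$, the group $\Lambda_s^\epsilon$ therefore has cube degree
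\[
\|s\|+\frac{N+w-1}2-\epsilon=\|s\|+\frac{N-1+\ell}2.
\]
The differential $d_r$ preserves $\ell$, raises the cube degree by $1$, and raises $\|s\|$ by $r$. It can be nonzero only when $r=1$.

\textit{Step 4. The first differential.}
Let $f\colon H_*(Q(s))\to H_*(Q(s'))$ be the component of $d_1$ along an edge. It is induced by a chain map whose cone is $Q(K_{s,s'})$. Thus
\begin{equation}\label{equ:cone}
\dim H_*(Q(K_{s,s'}))=2\dim\Lambda_s+2\dim\Lambda_{s'}-2\operatorname{rank}f.
\end{equation}

If the edge is of type (b), the right side of~\eqref{equ:cone} is $2^{|s|+1}-2\operatorname{rank}f$. By Lemma~\ref{lem:edges} and Step 1, the left side is at least $2^{|s|+1}$. Hence $f=0$.

If the edge is of type (a), then $s$ and $s'$ have the same value of $w$. So $f$ is the direct sum of two homogeneous $R$-linear maps $f^\epsilon\colon\Lambda_s^\epsilon\to\Lambda_{s'}^\epsilon$. Let $e=\min(\dim\Lambda_s,\dim\Lambda_{s'})$. By Lemma~\ref{lem:edges} and~\eqref{equ:state},
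\[
\dim M_{m+1}(K_{s,s'})=2we\qquad\text{and}\qquad\dim M_m(K_{s,s'})=2(w-1)e.
\]
By~\eqref{equ:coker}, the left side of~\eqref{equ:cone} is then $2e$. The right side is $6e-2\operatorname{rank}f$. So $f$ has rank $2e$, and each $f^\epsilon$ has rank $e$. By Lemma~\ref{lem:rigid}, both are the edge map.

It follows that $(E_1,d_1)$ is the direct sum of two copies of $C(K)$. By Step 3,
\[
H_*(Q(K))\cong H(K)\oplus H(K),
\]
and Theorem~\ref{thm:growth} follows from~\eqref{equ:coker}. \qed

\begin{rem}
The proof also recovers the $u$-grading. The two copies of $H^k(K)$ lie in annular degrees $2+m-K\cdot\alpha-k$ and $m-K\cdot\alpha-k$. For large $m$, the lowest $u$-degree of $H(K)$ therefore determines the highest annular degree of $\AKh(L_m)$. This is how the question about height in the introduction is related to the categorified wrapping number conjecture.
\end{rem}

%------------------------------------------------------------------------

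\section{The double cover}\label{sec.cover}

Let $\wt L_m$ be the preimage of $L_m(K)$ under $z\mapsto z^2$.

\begin{lem}\label{lem:twist}
For all $m\ge0$, we have $\dim\Kh(\wt L_m)\le\dim\Kh(\wt L_0)+m\dim\Kh(\wt K)$.
\end{lem}

\begin{proof}
We work in $S^3=(\C\times\R)\cup\{\infty\}$, with axis $(\{0\}\times\R)\cup\{\infty\}$. Place $K$ near height $0$ and the return arc at height $-1$.

The part of $L_m$ over the unit disk is an arc from $(1,0)$ to $(1,-1)$. It first runs inwards along the spiral, and then outwards along the return arc. Tilt the spiral so that its height decreases monotonically, and push it outwards. This isotopy misses the axis and turns the arc into a helix with $m$ turns. The preimage of the helix under $(z,t)\mapsto(z^2,t)$ is a twist region of two strands with $m$ half twists. Outside the cylinder containing this region, $\wt L_m$ does not depend on $m$.

Replace the twist region by two horizontal diameters of the cylinder, one at the top and one at the bottom. The upper diameter joins the two lifts of the leg through the axis. The lower diameter and the two lifts of the return arc form a straight segment, which passes under the whole diagram and joins the two lifts of the head. This segment can be pushed down and away until it passes through $\infty$. The resulting link is $\wt K$.

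The two smoothings of a crossing in the twist region of $\wt L_{m+1}$ are therefore $\wt L_m$ and, after removing kinks, $\wt K$. The lemma follows from (K4) by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Theorem~\ref{thm:growth}, there is a constant $C$ such that
\[
\dim\AKh(L_m)=2m\dim H(K)+C
\]
for all large $m$. By Theorem~\ref{thm:periodic}, Lemma~\ref{lem:twist} and (K2),
\[
\dim\AKh(L_m)\le\dim\Kh(\wt L_m)\le\dim\Kh(\wt L_0)+2m\dim\rKh(\wt K).
\]
Divide by $2m$ and let $m$ tend to infinity.
\end{proof}

%------------------------------------------------------------------------

\section{Examples}\label{sec.examples}

\begin{ex}
Let $K$ be obtained from a knot $\kappa$ by deleting a short arc. Then $K_+=K_-=\kappa$, and $H(K)=\rKh(\kappa)$ lies in $u$-degree zero. Both spectral sequences collapse at $E_2$. The cover $\wt K$ is the connected sum of $\kappa$ and its reverse. With $d=\dim\rKh(\kappa)$, the three terms of~\eqref{equ:main} are $d^2$, $d$ and $d$.
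\end{ex}

\begin{ex}
Let $B$ be the two-crossing knotoid, or bifoil, with
\[
T_B=q^{-2}+(q^{-5}-q^{-3})u^2;
\]
see~\cite[Section 6]{Kutluay}. Here $B_+$ is the unknot, $B_-$ is the left-handed trefoil, and $\wt B$ is a trefoil~\cite{BBHL}. So~\eqref{equ:main} forces $\dim H(B)=3$, and both inequalities are equalities.

The spectral sequence for $B_-$ collapses. The gradings in Theorem~\ref{thm:closures} then give the Poincar\'e polynomial of $H(B)$:
\[
q^{-2}+(t^{-1}q^{-3}+t^{-2}q^{-5})u^2.
\]
In the spectral sequence for $B_+$, the differential $d_2$ cancels $t^{-2}q^{-5}u^2$ against $q^{-2}$. The remaining class lands in bidegree $(0,0)$.
\end{ex}

\begin{ex}
Let $B'$ be the bifoil turned over, so that its two closures are exchanged, and let $K=B^n(B')^n$. Products of knotoids correspond to connected sums of the closures and of the covers~\cite{Turaev,BBHL}, and to tensor products of winding homology~\cite{Kutluay}. Hence
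\[
\dim\rKh(\wt K)=\dim H(K)=9^n,\qquad\dim\rKh(K_+)=\dim\rKh(K_-)=3^n.
\]
Thus Theorem~\ref{thm:cover} is sharp for knotoids of arbitrarily large dimension. It can also exceed the bound given by the two quotient knots by an arbitrarily large factor.
\end{ex}

%------------------------------------------------------------------------

\end{document}
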